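\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\op}[1]{\mathsf{#1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\EL}{EL}
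\DeclareMathOperator{\GL}{GL}

\title[The complexity of almost multilinear representability]{On the complexity of almost multilinear representability of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A matroid is almost multilinear if its rank function is a limit of normalized rank functions of subspace arrangements. K\"uhne and Yashfe proved that this property is undecidable. We determine its exact complexity in characteristic zero: it is $\Pi_2$-complete, so it stays undecidable in the presence of an oracle for the halting problem. This holds already for matroids of rank three that are linear over a finite field. It follows that no computable function bounds the dimensions needed for approximation, even asymptotically and for one matroid at a time. The proof has two new ingredients. One encodes a system of noncommutative polynomial equations by a single matroid. The other merges a computable infinite sequence of such systems into one finite system, preserving approximate solvability in the rank metric. We apply them to systems obtained from recent theorems of Fu, Yu, Zhang and Zhao and of Bachner.
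\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
A linear representation of a matroid assigns a vector to each element. Assigning subspaces of a common dimension $c$, and dividing all dimensions by $c$, gives the multilinear representations. This article concerns the matroids that have such representations up to an arbitrarily small error.

\begin{prob}\label{prob:main}
Fix a field $\F$. The \emph{almost multilinear representation problem over $\F$} is the following.
\begin{description}
\item[Instance] A matroid $M=(E,r)$ on a finite ground set.
\item[Question] Are there, for each $\varepsilon>0$, an integer $c\ge1$ and subspaces $(W_e)_{e\in E}$ of an $\F$-vector space with
\begin{equation}\label{eq:approx}
\Bigl|\,r(X)-\frac1c\dim\sum_{e\in X}W_e\Bigr|<\varepsilon\qquad\text{for all }X\subseteq E\,?
\end{equation}
\end{description}
\end{prob}

When the answer is yes, $M$ is \emph{almost multilinear} over $\F$. K\"uhne and Yashfe \cite{KY22} proved that the problem is undecidable, by reducing to it the word problem of a sofic group. A word problem is never harder than the halting problem. The definition, on the other hand, has the form ``for all $\varepsilon$ there exists an arrangement'', which only places Problem~\ref{prob:main} in the class $\Pi_2$ of the arithmetical hierarchy. We show that this upper bound is the truth.

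\begin{theorem}\label{thm:main}
Over every field of characteristic zero, the almost multilinear representation problem is $\Pi_2$-complete under many-one reductions. This holds even for matroids of rank three.
\end{theorem}

Rank three is best possible, since matroids of smaller rank are linear over $\Q$. The theorem also separates the two problems studied in \cite{KY22}. Entropic matroids can be enumerated by searching for representations by partitions \cite{Mat99}, so recognizing almost multilinear matroids is strictly harder than recognizing entropic ones.

We prove a more precise statement, which controls exact and approximate representability at the same time.

\begin{theorem}\label{thm:precise}
Let $A\subseteq B\subseteq\N$ with $A\in\Sigma_1$ and $B\in\Pi_2$, and let $p$ be a prime. There is a computable sequence of simple matroids $M_n$ of rank three, each having at most one line with more than three points, such that for every field $\F$ of characteristic zero:
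\begin{enumerate}[(a)]
\item $M_n$ is multilinear over $\F$ if and only if $n\in A$;
\item $M_n$ is almost multilinear over $\F$ if and only if $n\in B$.
\end{enumerate}
Moreover, every $M_n$ is linear over a finite field of characteristic $p$, and hence entropic.
\end{theorem}

One would expect Theorem~\ref{thm:main} to hold in positive characteristic and for almost entropic matroids as well. We do not prove either statement. Our main obstacle is that Section~\ref{sec:halting} uses Hermitian inner products.

\subsection{Obstructions and rates of approximation}
The usual ways to show that a matroid lies outside a class are to find a forbidden minor or a violated rank inequality. Here a rank inequality is an integer linear inequality between the ranks of unions of some subsets $X_1,\dots,X_k$ of the ground set, required for all choices of these subsets. For an almost multilinear matroid $M$, let $c_M(k)$ be the least $c$ for which \eqref{eq:approx} can be achieved with $\varepsilon=1/k$.

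\begin{coro}\label{cor:main}
Let $\F$ have characteristic zero.
\begin{enumerate}[(a)]
\item No recursively enumerable list of rank inequalities and forbidden minors characterizes the matroids of rank three that are almost multilinear over $\F$.
\item For every computable function $f\colon\N\to\N$ there is an almost multilinear matroid $M$ of rank three with $c_M(k)>f(k)$ for infinitely many $k$.
\end{enumerate}
\end{coro}

\subsection{Related work}
The closest earlier result is the undecidability theorem of \cite{KY22}. Undecidability is also known for multilinear \cite{KY19}, skew-linear \cite{KPY}, almost entropic \cite{Yas} and algebraic \cite{BY} matroids. We are not aware of an earlier lower bound above the halting problem for any of these recognition problems. The validity of linear rank inequalities was recently shown to be $\Pi_1$-complete \cite{Bag1,Bag2}. Problems of much higher complexity appear in \cite{Images}, but they concern linear images of rank and entropy cones under varying maps.

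An analogue of Theorem~\ref{thm:main} is known for nonlocal games. Building on $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}, Mousavi, Nezhadi and Yuen \cite{MNY} proved that it is $\Pi_2$-complete to decide whether the entangled value of a game is $1$. Errors there are measured in the Hilbert--Schmidt norm, and an error of small norm can have full rank. Their result therefore gives no approximate subspace arrangements.

Two recent preprints are essential inputs. Fu, Yu, Zhang and Zhao \cite{FYZZ}, using \cite{ALT}, reduce the halting problem to linear system games with perfect completeness and a gap. Bachner \cite{Bac} shows that complex rank-metric approximations of certain groups can be made nearly unitary. We state both results in Section~\ref{sec:prelim}.

Our matroids come from the von Staudt constructions, whose noncommutative form is studied in \cite{KPY}. The use of generic shifts and generic auxiliary points goes back to proofs of Mn\"ev's universality theorem \cite{Mne,LV,Car}. Our merging construction is in the spirit of Higman's embedding theorem \cite{Hig} and of Robinson's tilings \cite{Rob}, in which every stage of a computation has positive density.

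\subsection{Methods and structure of the article}
Membership in a $\Pi_2$ set is an infinite conjunction of halting statements. We turn each halting statement into a system of matrix equations, merge these systems into one, and turn that system into a matroid.

The lower bound requires a \emph{halting} computation to correspond to a \emph{solvable} system. This is the reverse of \cite{KY22}, where a finite derivation in a group rules out a representation. The sections are as follows.
\begin{enumerate}
\item Section~\ref{sec:prelim} fixes notation and states the results we quote.
\item Section~\ref{sec:matroid} associates one matroid with each system, over all fields at once. Having one matroid matters: for a matroid we must prescribe every rank, including those the equations say nothing about.
\item Section~\ref{sec:merge} merges a computable sequence of systems. A counter machine evaluates the polynomials one after another, and time $t$ of its run occupies a subspace of relative dimension about $2^{-t-1}$. Every step is thus visible in the rank metric, while stopping the run late causes only a small error.
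\item Section~\ref{sec:halting} combines \cite{FYZZ} and \cite{Bac} to treat a single halting statement.
\item Section~\ref{sec:proof} proves the results stated above.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Matroids and systems of equations}
For matroid terminology see \cite{Oxl}. A matroid is \emph{multilinear} over $\F$ if the left side of \eqref{eq:approx} can be made zero for all $X$, and \emph{linear} if this is possible with $c=1$.

\begin{defn}
A \emph{system} is a finite set $\cP\subseteq\Z\langle x_1,\dots,x_d\rangle$ of noncommutative polynomials, with $d\geq1$. A \emph{solution} in a unital ring is a tuple at which they all vanish. The system is \emph{solvable over $\F$} if it has a solution in $M_n(\F)$ for some $n\ge1$. It is \emph{approximately solvable over $\F$} if for every $\varepsilon>0$ there are $n\ge1$ and $X\in M_n(\F)^d$ with $\rank f(X)\le\varepsilon n$ for all $f\in\cP$.
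\end{defn}

\begin{lemm}\label{lem:field}
Multilinearity, almost multilinearity, solvability and approximate solvability over $\F$ depend only on the characteristic of $\F$. In particular, Problem~\ref{prob:main} belongs to $\Pi_2$.
\end{lemm}
\begin{proof}
Let $\F_0$ be the prime field. Suppose we have matrices over $\F$ for which finitely many expressions have certain ranks. These ranks are witnessed by the vanishing and nonvanishing of minors, which are polynomials over $\F_0$ in the entries. By the Nullstellensatz, the same sizes and ranks occur over a finite extension $\F_1$ of $\F_0$. Restricting scalars to $\F_0$ multiplies all sizes and ranks by $[\F_1:\F_0]$, and extending scalars from $\F_0$ preserves them. This proves the first claim. For the second, arrangements over $\F_0$ can be enumerated and \eqref{eq:approx} can be checked for each.
\end{proof}

\subsection{Rank ultraproducts}
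Fix a nonprincipal ultrafilter $\omega$ on $\N$. Given positive integers $n_k$, the \emph{rank ultraproduct} over $\F$ is the quotient of $\prod_kM_{n_k}(\F)$ by the ideal of sequences $(X_k)$ with $\lim_\omega\rank(X_k)/n_k=0$. A system is approximately solvable if and only if it has a solution in some rank ultraproduct.

To treat exact and approximate solutions together, we use the term \emph{rank ring} for rings of two kinds: the algebras $M_n(\F)$, and the rank ultraproducts. For a rectangular matrix $Y$ over a rank ring $R$, let $\rk Y$ be $\rank(Y)/n$ or $\lim_\omega\rank(Y_k)/n_k$, respectively. It obeys the usual rules of block elimination, and $\rk Y=0$ only if $Y=0$. An $a\times a$ matrix over $R$ is invertible if and only if $\rk Y=a$, because a square matrix over $\F$ of corank $\rho$ differs from an invertible one by a matrix of rank $\rho$. The ring $M_a(R)$ is a rank ring of the same kind as $R$. A \emph{scalar} of $R$ is an element represented by multiples of identity matrices.

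\subsection{Computability}
We use \cite{Soa} as a reference. The class $\Sigma_1$ consists of the recursively enumerable sets. A set $B$ is in $\Pi_2$ if and only if there is a Turing machine such that $n\in B$ exactly when the machine halts on $(n,j)$ for all $j\in\N$. The complements of these classes are $\Pi_1$ and $\Sigma_2$. A $\Pi_2$-complete set is not in $\Sigma_2$, so it cannot be decided, or even enumerated, with a halting oracle.

A \emph{counter machine} has configurations $\gamma=(\gamma_0,\dots,\gamma_m)\in\Z^{m+1}$, where $\gamma_0$ is the state, and finitely many transitions. A transition $\tau$ consists of a state $q$, a guard, a vector $\delta\in\Z^{m+1}$, and a letter of a finite alphabet. The guard is either empty, or $\gamma_i=0$, or $\gamma_i\neq0$, for some $i\ge1$. The transition \emph{applies} to $\gamma$ if $\gamma_0=q$ and the guard holds; it then prints its letter and moves to $\gamma+\delta$. At most one transition may apply to each configuration. The run starts at $0$ and halts when none applies.

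By Minsky's theorem \cite{Min}, a program that prints a word can be converted effectively into a counter machine that prints the same word, interspersed with copies of an extra letter $\op{skip}$, and halts exactly when the program does.

\subsection{Linear system games}
Let $L$ be a finite list of equations $z_i+z_j+z_l=b$ over $\F_2$, each in three distinct variables. Its \emph{solution group} $\Gamma(L)$ \cite{CLS} has generators $z_1,\dots,z_m,J$ and the following relations: all generators square to $1$; $J$ is central; and for each equation the elements $z_i,z_j,z_l$ commute and $z_iz_jz_l=J^b$. A \emph{finite-dimensional operator solution} is a unitary representation of $\Gamma(L)$ on a nonzero finite-dimensional space with $J\mapsto-1$.

In the game associated with $L$, one player receives a uniformly random equation and returns an assignment satisfying it. The other receives a uniformly random variable of that equation and returns a bit. They win if they agree on that variable. Let $\omega^*(L)$ be the supremum of the winning probabilities of finite-dimensional entangled strategies.

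\begin{theorem}[{Fu, Yu, Zhang and Zhao \cite[Theorem 1]{FYZZ}}]\label{thm:FYZZ}
There is an algorithm which, given a Turing machine and an input, outputs a list $L$ as above with the following properties. If the machine halts on the input, then $L$ has a finite-dimensional operator solution. Otherwise $\omega^*(L)\le0.9135$.
\end{theorem}

Write $\|X\|_2=(\operatorname{tr}(X^*X)/n)^{1/2}$ for $X\in M_n(\C)$. The \emph{tracial ultraproduct} of the algebras $M_{n_k}(\C)$ consists of the sequences bounded in operator norm, modulo those with $\lim_\omega\|X_k\|_2=0$. The next lemma is well known; compare \cite{SV}.

\begin{lemm}\label{lem:strategy}
If some homomorphism from $\Gamma(L)$ to the unitary group of a tracial ultraproduct does not kill $J$, then $\omega^*(L)=1$.
\end{lemm}
\begin{proof}
We use the standard fact that a finite partition of $1$ into projections lifts to such partitions in the matrix algebras. The nonzero projection $(1-J)/2$ commutes with the image of $\Gamma(L)$, and its corner is again a tracial ultraproduct. So we may assume $J=-1$.

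Lift each $z_i$ to self-adjoint unitaries $Z_{i,k}$. For each equation, the joint spectral projections of its three variables are indexed by the satisfying assignments; lift them to projective measurements. Let $Z'_{i,k}$ be the resulting observable for the variable $z_i$. The players share a maximally entangled state. The first uses the transposed measurement of her equation and the second measures $Z_{i,k}$. They disagree with probability $\frac14\|Z'_{i,k}-Z_{i,k}\|_2^2$, which tends to $0$ along $\omega$.
\end{proof}

\subsection{Unitarization}
Let $S$ be a finite symmetric subset of a group, with $1\notin S$. Let $\cT$ be a finite family of triples $(s,t,u)\in S^3$ with $stu=1$, in which every element of $S$ or its inverse occurs. The \emph{link} is the multigraph on $S$ in which each triple contributes the edges $\{s,t^{-1}\}$, $\{t,u^{-1}\}$ and $\{u,s^{-1}\}$. Let $\lambda(S,\cT)$ be the second smallest eigenvalue of its normalized Laplacian.

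\begin{theorem}[{Bachner \cite[Theorem 1.1 and Lemma 6.3]{Bac}}]\label{thm:bachner}\leavevmode
\begin{enumerate}[(a)]
\item Suppose $S$ generates $G$ and $\lambda(S,\cT)>2/3$. Every homomorphism from $G$ to the unit group of a rank ultraproduct over $\C$ has a conjugate $g\mapsto(\varphi_k(g))$ with the following property: for all $g\in G$ and $\varepsilon>0$, the proportion of singular values of $\varphi_k(g)$ outside $(1-\varepsilon,1+\varepsilon)$ tends to $0$ along $\omega$.
\item For a finitely generated group $H$ and a finite field $K$, the group $\EL_3(K[H])$ generated by the elementary matrices has a generating set $S$ and a family $\cT$ as above with $\lambda(S,\cT)\ge1-|K|^{-1/2}$.
\end{enumerate}
\end{theorem}

\subsection{Two algebraic lemmas}

\begin{lemm}\label{lem:restrict}
Let $R$ be a rank ring, let $a_1,\dots,a_m\in R$, and suppose that
\[N=\{\xi\in R: a_1\xi=\dots=a_m\xi=0\}\]
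is nonzero. Let $x_1,\dots,x_d\in R$ satisfy $x_iN\subseteq N$ for all $i$ and $f(x)N=0$ for all $f\in\cP$. Then $\cP$ has a solution in a rank ring of the same kind as $R$.
\end{lemm}
\begin{proof}
We treat ultraproducts; the matrix case is the same without the index $k$. Let $e_k$ be a projection onto the common kernel of representatives $a_{1,k},\dots,a_{m,k}$, and let $e=(e_k)$. For any $\xi_k$, the block column $(a_{i,k}\xi_k)_i$ has the same rank as $(1-e_k)\xi_k$. Hence $N=eR$ and $\rk e>0$. The ring $eRe$ is therefore the rank ultraproduct of the endomorphism rings of the images of the $e_k$. Since $x_ie=ex_ie$, evaluating $f$ in $eRe$ at the elements $ex_ie$ gives $f(x)e=0$.
\end{proof}

Let $T$ be a finite set of central indeterminates. Call a square matrix $Y$ over $R[T]$ \emph{generically invertible} if, for some assignment of nonnegative integer weights to $T$, the top homogeneous component of $Y$ has entries in $\F[T]$ and nonzero determinant.

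\begin{lemm}\label{lem:generic}
Let $R$ be a rank ring over an infinite field. Given finitely many generically invertible matrices over $R[T]$, one can substitute scalars for $T$ so that all of them become invertible.
\end{lemm}
\begin{proof}
Let $R=M_n(\F)$, and view $Y$ as a matrix over $\F[T]$. If its top component has determinant $g$ before this identification, then $\det Y$ has top component $g^n\neq0$. Over an infinite field, finitely many nonzero polynomials have a common nonzero value at some point, that is, a point where none vanishes. For an ultraproduct, choose representatives of the lower coefficients and apply this at each index.
\end{proof}

\section{From systems to matroids}\label{sec:matroid}

\begin{theorem}\label{thm:matroid}
From a system $\cP$ one can compute a simple matroid $M(\cP)$ of rank three, having at most one line with more than three points, such that for every field $\F$:
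\begin{enumerate}[(a)]
\item $M(\cP)$ is multilinear over $\F$ if and only if $\cP$ is solvable over $\F$;
\item $M(\cP)$ is almost multilinear over $\F$ if and only if $\cP$ is approximately solvable over $\F$;
\item if $\F$ is infinite and $\cP$ has a solution in $\F$, then $M(\cP)$ is linear over $\F$.
\end{enumerate}
\end{theorem}

Distinct points on a line of a multilinear matroid have coordinates whose difference is invertible. We first rewrite $\cP$ so that this can always be arranged.

\subsection{Separated solutions}

\begin{defn}
An \emph{atomic system} $\Theta$ consists of a finite set $\Lambda$ of labels, two of which are called $0$ and $1$, and a nonempty finite list of equations between labels, each of one of the forms
\begin{align*}
a+b&=c&&\text{with }a,b\neq0\text{ and }c\notin\{a,b\},\\
ab&=c&&\text{with }a,b\notin\{0,1\}\text{ and }c\notin\{0,a,b\}.
\end{align*}
A \emph{solution} in a ring assigns values to the labels so that $0$ and $1$ have their usual values and the equations hold. It is \emph{separated} if any two distinct labels have values whose difference is invertible.
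\end{defn}

\begin{prop}\label{prop:separated}
From $\cP$ one can compute an atomic system $\Theta$ such that, for every rank ring $R$ over an infinite field:
\begin{enumerate}[(a)]
\item if $\Theta$ has a solution in $R$, then so does $\cP$;
\item if $\cP$ has a solution in $R$, then $\Theta$ has a separated solution in $R$.
\end{enumerate}
\end{prop}
\begin{proof}
Introduce variables, with defining equations, for the prefixes of all monomials. Then replace the right factor of each quadratic monomial by a fresh variable, declared equal to that factor. Solvability in any ring is unchanged. We may thus assume that all polynomials have degree at most two, and that $x_jx_i$ does not occur anywhere in $\cP$ if $x_ix_j$ does. We may also assume that $\cP$ is nonempty and does not contain $0$, after adding a new variable $x$ and the polynomial $x$.

For each variable $x_i$ take three labels $v_i,s_i,t_i$, called \emph{letters}. Substitute $x_i=v_i-s_i-t_i$ and write each $f\in\cP$ as
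\[f=\epsilon_1m_1+\dots+\epsilon_\ell m_\ell,\qquad\epsilon_j=\pm1,\]
where each $m_j$ is $1$, a letter, or a product of two letters, and repetitions are allowed. Each product that occurs gets one label and its defining equation.

For each $f$ take fresh labels $r_1,\dots,r_\ell$, called \emph{masks}, and fresh labels $c_0,\dots,c_{3\ell-1}$, called \emph{nodes}. Put $c_{3\ell}=c_0$ and consider the $3\ell$ steps
\begin{equation}\label{eq:walk}
\epsilon_1m_1,\ +r_1,\ \epsilon_2m_2,\ +r_2,\ \dots,\ \epsilon_\ell m_\ell,\ +r_\ell,\ -r_1,\ -r_2,\ \dots,\ -r_\ell.
\end{equation}
If the $j$-th step is $+y$, impose $c_{j-1}+y=c_j$. If it is $-y$, impose $c_j+y=c_{j-1}$. This defines $\Theta$.

In a solution of $\Theta$ the steps \eqref{eq:walk} sum to zero. The masks cancel, so the elements $x_i=v_i-s_i-t_i$ solve $\cP$. This proves (a).

For (b), let $(x_i)$ be a solution of $\cP$ in $R$. Treat the letters $s_i,t_i$, all masks and all initial nodes $c_0$ as central indeterminates. Put $v_i=x_i+s_i+t_i$, and define the products and the remaining nodes by their equations, following \eqref{eq:walk} from the left. The last equation for each $f$ holds because $f(x)=0$. We have a solution of $\Theta$ in $R[T]$. By Lemma~\ref{lem:generic}, it suffices to show that the difference of any two distinct labels is generically invertible. Note that this is so for an element of the form $\pm y+g$, where $y\in T$ does not occur in $g$.

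\emph{Two labels among $0$, $1$, the letters and the products.} Use total degree. The top components of the letters are $s_i+t_i$, $s_i$ and $t_i$, which are pairwise nonproportional linear forms. No product occurs in both orders, so by unique factorization distinct products have distinct top components. Hence the difference has a nonzero top component in $\F[T]$.

\emph{A mask and a label that is not a node.} The mask itself serves as $y$.

\emph{A node and a label that is not a node of the same polynomial $f$.} The initial node $c_0$ of $f$ serves as $y$.

\emph{Two nodes $c_i,c_j$ of the same polynomial, with $i<j<3\ell$.} Their difference is the sum of an interval of steps in \eqref{eq:walk} that omits the last step $-r_\ell$. If the interval contains no mask, the sum is $\pm m_h$ for some $h$, which the first case covers. If it contains both $+r_h$ and $-r_h$ for some $h$, then it contains $+r_\ell$, and $r_\ell$ serves as $y$. Otherwise any mask in the interval serves as $y$.
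\end{proof}

\subsection{Quadrangles}

\begin{construction}\label{con:matroid}
Let $\Theta$ be an atomic system. The elements of $\Lambda\cup\{\infty\}$ are called \emph{slopes}. For each equation take a \emph{quadrangle} of four new \emph{vertices} $P_1,\dots,P_4$, and assign slopes to its six sides as follows:
\[
\begin{array}{c|cccccc}
 &P_1P_2&P_3P_4&P_1P_3&P_1P_4&P_2P_3&P_2P_4\\\hline
a+b=c&\infty&\infty&0&a&b&c\\
ab=c&0&\infty&1&a&b&c
\end{array}
\]
The ground set of $M(\Theta)$ consists of the slopes and the vertices. Its lines with at least three points are the set of all slopes, and the triples formed by the two ends of a side and the slope of that side.
\end{construction}

By the conditions on atomic systems, the three sides at a vertex have distinct slopes. Any two of the listed lines therefore share at most one element, and they define a simple matroid of rank three \cite[Proposition 1.5.6]{Oxl}.

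A \emph{realization} of $M(\Theta)$ over a rank ring $R$ is a family of columns $w_e\in R^3$ such that $\rk(w_e)_{e\in X}=r(X)$ for all subsets $X$ of the ground set.

\begin{prop}\label{prop:realization}
Let $R$ be a rank ring over an infinite field. Then $M(\Theta)$ has a realization over $R$ if and only if $\Theta$ has a separated solution in $R$.
\end{prop}
\begin{proof}
We write columns horizontally. For $m\in R$ put $d_m=(1,m)$, and put $d_\infty=(0,1)$. The matrix with columns $d_m,d_{m'}$ is invertible if $m-m'$ is invertible, or if exactly one of $m,m'$ is $\infty$.

Suppose first that we have a separated solution, and identify labels with their values. Place the vertices of each quadrangle in $R^2$ as follows:
\[
\begin{array}{c|cccc}
 &P_1&P_2&P_3&P_4\\\hline
a+b=c&(0,0)&(0,-b)&(1,0)&(1,a)\\
ab=c&(0,0)&(1-b^{-1},0)&(1,1)&(1,a)
\end{array}
\]
For each side $PQ$ of slope $m$ we have $P-Q=d_m\mu$, where $\pm\mu$ is one of $1$, $a$, $b$, $a-1$, $b^{-1}$ and $1-b^{-1}$. In each case that occurs, $\mu$ is invertible by separatedness. Now translate each quadrangle by its own pair $(\alpha,\beta)$ of scalars, to be chosen below. Put $w_m=(d_m,0)$ for a slope $m$, and $w_P=(P,1)$ for a vertex $P$.

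Every listed line has rank at most two. We claim that for suitable translations, every other triple gives an invertible $3\times3$ matrix. Such a triple contains a vertex. Eliminating that column leaves a $2\times2$ matrix, and there are the following cases.
\begin{itemize}
\item \emph{Two slopes and a vertex; a slope and two vertices of one quadrangle; or three vertices of one quadrangle.} The two columns are $d_m$ and $d_{m'}$, up to invertible right factors, with $m\neq m'$. The matrix is invertible.
\item \emph{A slope $m$ and vertices $P,Q$ of different quadrangles.} The columns are $d_m$ and $P-Q=(u,v)$. We need $v-mu$ to be invertible, or $u$ if $m=\infty$. Let $(\alpha,\beta)$ be the translation of $P$. Regarded as a polynomial in the translations, $v-mu$ is $\beta$ plus terms free of $\beta$, and $u$ is $\alpha$ plus terms free of $\alpha$. Both are generically invertible.
\item \emph{Two vertices of one quadrangle and one vertex of another.} One column is $d_m\mu$ with $\mu$ invertible, so this reduces to the previous case.
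\item \emph{Vertices of three different quadrangles.} The columns are the differences of the vertices. The top component in total degree is
$\left(\begin{smallmatrix}\alpha_1-\alpha_3&\alpha_2-\alpha_3\\ \beta_1-\beta_3&\beta_2-\beta_3\end{smallmatrix}\right)$, so the matrix is generically invertible.
\end{itemize}
The claim follows from Lemma~\ref{lem:generic}. Every independent set lies in a basis, and every dependent set of rank two lies in a listed line. Hence $(w_e)$ is a realization.

Conversely, let $(w_e)$ be a realization. We may multiply all columns on the left by an element of $\GL_3(R)$, and each column on the right by a unit. Since $0$, $\infty$ and any vertex form a basis, we may assume $w_0=(1,0,0)$ and $w_\infty=(0,1,0)$. For a label $m$, the rank of $\{0,\infty,m\}$ shows that the third coordinate of $w_m$ vanishes, and the rank of $\{\infty,m\}$ shows that the first is invertible. So we may write $w_m=(1,m,0)$, again identifying $m$ with an element of $R$. Distinct labels are independent in the matroid, so their values have invertible difference. Rescaling the second row gives the label $1$ the value $1$. Every vertex forms a basis with $0$ and $\infty$, so we may write its column as $(u,v,1)$.

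Consider a side of slope $m$, and let $(\Delta u,\Delta v)$ be the difference of its ends. If $m=\infty$, the line of this side has rank $2+\rk\Delta u$, so $\Delta u=0$. Otherwise it has rank $2+\rk(\Delta v-m\Delta u)$, so $\Delta v=m\Delta u$. In the second case $\Delta u$ is invertible, because the two ends are independent.

Write $(u_i,v_i)$ for the coordinates of $P_i$ in a given quadrangle. For an equation $a+b=c$ we have $u_1=u_2$ and $u_3=u_4$. With the unit $\mu=u_3-u_1$,
\[c\mu=v_4-v_2=(v_4-v_1)+(v_3-v_2)-(v_3-v_1)=a\mu+b\mu.\]
For an equation $ab=c$ we have $v_1=v_2$ and $u_3=u_4$. Put $\mu=u_3-u_1$ and $\nu=u_3-u_2$, which are units. Then $\mu=v_3-v_1=v_3-v_2=b\nu$, and
\[c\nu=v_4-v_2=v_4-v_1=a\mu=ab\nu.\]
Thus all equations of $\Theta$ hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $M(\cP)=M(\Theta)$, with $\Theta$ from Proposition~\ref{prop:separated}. By Lemma~\ref{lem:field} we may assume that $\F$ is infinite. By the two propositions, $M(\cP)$ has a realization over a rank ring $R$ if and only if $\cP$ has a solution in $R$. Realizations over $M_n(\F)$ are the same as multilinear representations with $c=n$, by taking column spaces. This gives (a) and (c).

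Likewise, column spaces of representatives of a realization over a rank ultraproduct show that the matroid is almost multilinear. Conversely, take arrangements $(W_{e,k})$ satisfying \eqref{eq:approx} with $c=n_k$ and $\varepsilon=1/k$. Their total span has dimension $3n_k+o(n_k)$. Map it to $\F^{3n_k}$ by a linear map of maximal rank, whose kernel then has dimension $o(n_k)$. In the image of each $W_{e,k}$, choose $n_k$ vectors spanning as large a subspace as possible. These operations change the dimension of each sum by $o(n_k)$. The resulting $3n_k\times n_k$ matrices define a realization over a rank ultraproduct, which proves (b).
\end{proof}

\section{Merging a sequence of systems}\label{sec:merge}

\begin{theorem}\label{thm:merge}
Consider a program that prints systems $\cP_0,\cP_1,\dots$, and that either halts after finitely many of them or prints infinitely many. From the program one can compute a system $\cP^*$ such that, over every field of characteristic zero:
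\begin{enumerate}[(a)]
\item $\cP^*$ is approximately solvable if and only if every $\cP_j$ is approximately solvable;
\item $\cP^*$ is solvable if and only if the sequence is finite and every $\cP_j$ is solvable.
\end{enumerate}
\end{theorem}

Throughout this section $\F$ has characteristic zero.

\subsection{A machine that evaluates polynomials}
We first bound the number of variables.

\begin{lemm}\label{lem:three}
From a system $\cP$ one can compute a nonempty system $\cP'$ in three variables that is solvable, or approximately solvable, exactly when $\cP$ is.
\end{lemm}
\begin{proof}
Let the variables of $\cP$ be $x_0,\dots,x_{d-1}$. In variables $a,b,e$, put $\hat x_i=ea^{d-i}ba^i$, and let $\cP'$ consist of
\[e^2-e,\qquad\sum_{i=0}^{d-1}a^iea^{d-i}-1,\qquad f(\hat x)e\quad(f\in\cP).\]
A solution of $\cP$ in $R$ gives one of $\cP'$ in $M_d(R)$: let $a$ be the cyclic shift of the coordinates, $e$ the projection onto coordinate $0$, and $b=\diag(x_0,\dots,x_{d-1})$. Conversely, in a solution of $\cP'$ the idempotent $e$ is nonzero. Apply Lemma~\ref{lem:restrict} to the elements $\hat x_i$ and to $N=eR$, the annihilator of $1-e$.
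\end{proof}

From now on all $\cP_j$ are nonempty systems in $x_1,x_2,x_3$. We evaluate polynomials with a product register $\pi$ and a sum register $\sigma$. The following operations replace $(\pi,\sigma)$ by $(\pi',\sigma')$:
\begin{equation}\label{eq:ops}
\begin{array}{c|cccccc}
 &\op{reset}&\op{mul}_l&\op{plus}&\op{minus}&\op{test}&\op{skip}\\\hline
\pi'&1&\pi x_l&1&1&\pi&\pi\\
\sigma'&0&\sigma&\sigma+\pi&\sigma-\pi&\sigma&\sigma
\end{array}
\end{equation}
One more operation, $\op{release}$, marks the end of a system.

Write a polynomial $f$ as a sum of signed monomials. Its \emph{word} starts with $\op{reset}$. It continues, for each term $\pm x_{l_1}\cdots x_{l_k}$, with $\op{mul}_{l_1},\dots,\op{mul}_{l_k}$ followed by $\op{plus}$ or $\op{minus}$. It ends with $\op{test}$, at which point $\sigma=f$. The \emph{block} of a system consists of the words of its polynomials followed by $\op{release}$.

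From the given program, compute a counter machine that prints the blocks of $\cP_0,\cP_1,\dots$, interspersed with $\op{skip}$, and halts exactly when the sequence is finite. Add a \emph{clock}, a counter that every transition increases by one. Let $\gamma(t)\in\Z^{m+1}$ be the configuration at time $t$. The transition from $\gamma(t)$ to $\gamma(t+1)$ is called step $t$.

\subsection{The merged system}
We use one variable $y_i$ for each coordinate $0\le i\le m$ of a configuration. Let $\tau$ be a transition with state $q$, and let $G$ be a polynomial. The phrase ``$G=0$ \emph{at} $\tau$'' stands for the polynomial
\begin{equation}\label{eq:conditional}
\begin{cases}
G-\alpha(y_0-q)&\text{if the guard is empty},\\
G-\alpha(y_0-q)-\beta y_i&\text{if the guard is }\gamma_i=0,\\
Gy_i-\alpha(y_0-q)&\text{if the guard is }\gamma_i\neq0.
\end{cases}
\end{equation}
Here the \emph{multipliers} $\alpha,\beta$ are fresh variables each time the phrase is used.

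\begin{construction}\label{con:merge}
The variables of $\cP^*$ are $y_0,\dots,y_m$, $x_1,x_2,x_3$, $\pi,\sigma$, the variables $u_h,v_h,w_h,w_h'$ for $h\in\{0,1\}$, and the multipliers. For all $i,l,h$ we impose
\begin{enumerate}[label=(E\arabic*),series=eqs]
\item\label{E1} $y_iw_h=0$, \ $w_0'w_0+w_1'w_1=1$, \ and \ $y_ix_l=x_ly_i$.
\end{enumerate}
For each transition $\tau$, with vector $\delta$, we impose the following equations at $\tau$:
\begin{enumerate}[label=(E\arabic*),resume=eqs]
\item\label{E2} $u_0v_0+u_1v_1=1$ \ and \ $y_iv_h=v_h(y_i+\delta_i)$;
\item\label{E3} $x_lv_h=v_hx_l$, \ $\pi v_h=v_h\pi'$ \ and \ $\sigma v_h=v_h\sigma'$, \ unless $\tau$ prints $\op{release}$, where $\pi',\sigma'$ are given by \eqref{eq:ops} for the letter of $\tau$;
\item\label{E4} $\sigma=0$, \ if $\tau$ prints $\op{test}$.
\end{enumerate}
\end{construction}

The maps $v_0,v_1$ move the computation forward by one step. They are required to be injective jointly, rather than individually. This keeps the computation alive and still lets the dimension halve at each step.

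\begin{prop}\label{prop:sound}
If $\cP^*$ has a solution in a rank ring $R$, then every $\cP_j$ has a solution in a rank ring of the same kind. If $R=M_n(\F)$, then the sequence is finite.
\end{prop}
\begin{proof}
For each time $t$ of the run put
\[N_t=\{\xi\in R: y_i\xi=\gamma_i(t)\xi\text{ for all }i\}.\]
Suppose that step $t$ uses $\tau$ and that $G=0$ is imposed at $\tau$. Multiplying \eqref{eq:conditional} by $\xi\in N_t$ shows that $G\xi=0$. In the third case this uses that the nonzero integer $\gamma_i(t)$ is invertible in $\F$.

By \ref{E1}, each $N_t$ is invariant under $x_1,x_2,x_3$, and $N_0$ contains $w_0$ and $w_1$, which are not both zero. By \ref{E2}, whenever step $t$ exists,
\begin{equation}\label{eq:forward}
v_hN_t\subseteq N_{t+1}\qquad\text{and}\qquad\xi=u_0v_0\xi+u_1v_1\xi\quad(\xi\in N_t).
\end{equation}
Hence every $N_t$ is nonzero. If $R=M_n(\F)$, every time of the run is an eigenvalue of the clock, so the run is finite.

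Fix $j$, and let step $t_0$ be the first $\op{reset}$ in the block of $\cP_j$. Let $\ell\ge1$ be such that steps $t_0,\dots,t_0+\ell-1$ contain no $\op{release}$. Let $P_\ell,S_\ell\in\Z\langle x_1,x_2,x_3\rangle$ be the contents of the two registers after these steps. We claim that for every $\xi\in N_{t_0}$ and every product $v$ of $\ell$ factors from $\{v_0,v_1\}$,
\begin{equation}\label{eq:transport}
x_lv\xi=vx_l\xi,\qquad\pi v\xi=vP_\ell(x)\xi,\qquad\sigma v\xi=vS_\ell(x)\xi.
\end{equation}
For $\ell=1$ this is \ref{E3} for $\op{reset}$. For the induction step, apply \ref{E3} to $v\xi\in N_{t_0+\ell}$. If the next operation is $\op{mul}_l$, then
\[\pi v_hv\xi=v_h\pi x_lv\xi=v_h\pi v\,x_l\xi=v_hvP_\ell(x)x_l\xi,\]
where the last equality is the induction hypothesis for $x_l\xi\in N_{t_0}$. All other cases follow directly from \eqref{eq:ops} and the hypothesis for $\xi$.

Let $f\in\cP_j$, and let its $\op{test}$ be step $t_0+\ell$, so that $S_\ell=f$. By \ref{E4} and \eqref{eq:transport}, we have $vf(x)\xi=0$ for all products $v$ of length $\ell$. Since $f(x)\xi\in N_{t_0}$, applying \eqref{eq:forward} $\ell$ times gives $f(x)\xi=0$. Lemma~\ref{lem:restrict}, with $N=N_{t_0}$, now provides a solution of $\cP_j$.
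\end{proof}

\begin{prop}\label{prop:complete}
If every $\cP_j$ is approximately solvable, then so is $\cP^*$. If the sequence is finite and every $\cP_j$ is solvable, then so is $\cP^*$.
\end{prop}
\begin{proof}
Let $\varepsilon>0$, or $\varepsilon=0$ under the second hypothesis. If the machine halts, let $T$ be its halting time. Otherwise choose $T$ with $2^{-T}\le\varepsilon$.

For $0\le t\le T$, let $j(t)$ be the number of $\op{release}$ steps before time $t$. For each of these finitely many indices $j$, choose matrices $X^{(j)}_1,X^{(j)}_2,X^{(j)}_3$ at which the polynomials of $\cP_j$ have normalized rank at most $\varepsilon$. If the sequence has ended before $\cP_j$, take zero matrices. By taking direct sums of copies, we may assume that all these matrices have the same size $D$. Put
\[V=\bigoplus_{t=0}^TV_t,\qquad V_t=\F^{2^{T-t}}\otimes\F^D.\]

Let $P_t,S_t$ be the polynomials in the registers at time $t$, where the registers start at $(1,0)$ and $\op{release}$ leaves them unchanged. On $V_t$ let
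\[y_i=\gamma_i(t),\qquad x_l=1\otimes X_l^{(j(t))},\qquad\pi=1\otimes P_t(X^{(j(t))}),\qquad\sigma=1\otimes S_t(X^{(j(t))}).\]
For $t<T$, split the first tensor factor to identify $V_t$ with $V_{t+1}\oplus V_{t+1}$. Let $v_0,v_1$ act on $V_t$ as the two projections to $V_{t+1}$, and let $u_0,u_1$ act on $V_{t+1}$ as the two inclusions. Let $v_h$ vanish on $V_T$ and $u_h$ on $V_0$. Since $\dim V\le2\dim V_0$, there are maps $w_0,w_1\colon V\to V_0$ that are jointly injective. Choose $w_0',w_1'$ with $w_0'w_0+w_1'w_1=1$. Then \ref{E1} holds exactly.

For a transition $\tau$, let $\Pi_\tau$ be the projection onto the sum of those $V_t$ for which $\tau$ applies to $\gamma(t)$. The $y_i$ are scalar on each summand. So the multipliers can be chosen to cancel all other summands in \eqref{eq:conditional}, leaving $G\Pi_\tau$ in the first two cases and $G\Pi_\tau y_i$ in the third. It remains to bound the rank of $G\Pi_\tau$.

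The equations in \ref{E3} and the second equation in \ref{E2} hold on every summand to which $\tau$ applies. For $t<T$ this is by construction, and on $V_T$ both sides vanish. The first equation in \ref{E2} fails only on $V_T$. If the machine halts at time $T$, no transition applies there and there is no error. Otherwise the error has rank at most $D\le2^{-T}\dim V\le\varepsilon\dim V$. Finally, if step $t$ prints $\op{test}$, then $S_t\in\cP_{j(t)}$, so $\sigma$ has rank at most $\varepsilon\dim V_t$ on $V_t$. The error in \ref{E4} thus has rank at most $\varepsilon\dim V$.
\end{proof}

Lemma~\ref{lem:three} and Propositions~\ref{prop:sound} and~\ref{prop:complete} prove Theorem~\ref{thm:merge}.

\section{Systems for the halting problem}\label{sec:halting}

This section combines Theorems~\ref{thm:FYZZ} and~\ref{thm:bachner}. The passage through $\EL_3$ of a group ring follows \cite[Section 6]{Bac}. What we have to check is that it is effective and preserves finite solutions.

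\begin{prop}\label{prop:halting}
From a Turing machine and an input one can compute a system $\cP$ with the following properties. If the machine halts, then $\cP$ is solvable over $\Q$. Otherwise $\cP$ is not approximately solvable over any field of characteristic zero.
\end{prop}
\begin{proof}
Let $L$ be given by Theorem~\ref{thm:FYZZ}. Let $H$ be the free product of groups of order two generated by $z_1,\dots,z_m,J$, and let $K=\F_{11}$. For each of these generators $g$, Whitehead's lemma gives
\[\diag(g,g,1)=\diag(g,g^{-1},1)\in\EL_3(K[H]).\]
Since $1-11^{-1/2}>2/3$, Theorem~\ref{thm:bachner}(b) provides a finite symmetric set $S\subseteq\EL_3(K[H])$, a family $\cT$ with $\lambda(S,\cT)>2/3$, and for each generator $g$ a word $w_g$ in $S$ with value $\diag(g,g,1)$. Such data can be found by exhaustive search, since arithmetic in $K[H]$ is computable and the eigenvalue condition is decidable.

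The system $\cP$ has one variable $[s]$ for each $s\in S$ and four further variables $a_1,a_2,b_1,b_2$. We regard each $w_g$ as a monomial in the variables $[s]$. The equations are:
\begin{enumerate}[(i)]
\item $[s][s^{-1}]=1$ for $s\in S$, and $[s][t][u]=1$ for $(s,t,u)\in\cT$;
\item the defining relations of $\Gamma(L)$, with $w_g$ in place of each generator $g$;
\item $a_1(1-w_J)b_1+a_2(1-w_J)b_2=1$.
\end{enumerate}

Suppose the machine halts. Then $J$ is nontrivial in a finite-dimensional representation of $\Gamma(L)$. Finitely generated linear groups are residually finite, by Mal'cev's theorem, so $J$ is nontrivial in a finite quotient $Q$ of $\Gamma(L)$. The map $H\to Q$ induces a homomorphism from $\EL_3(K[H])$ to the finite group $\GL_3(K[Q])$. The images of $S$ satisfy (i). They satisfy (ii) because $g\mapsto\diag(g,g,1)$ is a homomorphism on $Q$.

Now pass to the regular representation of $\GL_3(K[Q])$ over $\Q$, of dimension $n$ say. There $w_J$ permutes the basis as an involution without fixed points, so $1-w_J$ has rank $n/2$. The identity matrix is a sum of two matrices of rank $n/2$, so (iii) can be solved too.

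Conversely, suppose that $\cP$ is approximately solvable in characteristic zero. By Lemma~\ref{lem:field} it has a solution in a rank ultraproduct over $\C$. Let $G$ be the group with generators $[s]$ and relations (i). It maps to $\EL_3(K[H])$, so its generators are distinct and nontrivial, and they have the same link as $S$. Apply Theorem~\ref{thm:bachner}(a) to $G$ and conjugate the whole solution accordingly.

For each $s\in S$, we can then choose numbers $\varepsilon_k\le1$ tending to $0$ along $\omega$ such that at most $\varepsilon_kn_k$ singular values of the $k$-th representative of $[s]$ are further than $\varepsilon_k$ from $1$. Replace those singular values by $1$. This gives new representatives $A_k(s)$, each within $\varepsilon_k$ of a unitary matrix in operator norm. They define unitary elements of the tracial ultraproduct.

For any matrix $Y\in M_n(\C)$ we have $\|Y\|_2^2\le\|Y\|_{\mathrm{op}}^2\rank(Y)/n$. The polynomials in (ii), evaluated at the $A_k(s)$, have bounded operator norm and normalized rank tending to $0$. They therefore vanish in the tracial ultraproduct, and $g\mapsto w_g$ defines a homomorphism from $\Gamma(L)$ to its unitary group.

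It remains to see that $J$ survives. Let $B_k$ be the value of $w_J$ at the $A_k(s)$. By (iii), $\rank(1-B_k)\ge n_k/2-o(n_k)$. By (ii), the kernel of $B_k^2-1$ has codimension $o(n_k)$. This kernel is the direct sum of the eigenspaces of $B_k$ for $1$ and $-1$, so the second eigenspace has dimension at least $n_k/2-o(n_k)$. On that eigenspace $1-B_k$ is multiplication by $2$. Hence $\lim_\omega\|1-B_k\|_2^2\ge2$.

Lemma~\ref{lem:strategy} gives $\omega^*(L)=1$, so the machine halts by Theorem~\ref{thm:FYZZ}.
\end{proof}

\section{Almost multilinear representability is \texorpdfstring{$\Pi_2$}{Pi2}-complete}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Fix an enumeration of $A$, and a Turing machine such that $n\in B$ exactly when it halts on $(n,j)$ for all $j$. Let $\cP_{n,j}$ be the system that Proposition~\ref{prop:halting} gives for the input $(n,j)$.

Given $n$, consider the following program. For $j=0,1,2,\dots$, it halts if $n$ appears in the first $j$ steps of the enumeration of $A$, and otherwise it prints $\cP_{n,j}$. Let $\cP_n^*$ be the system given by Theorem~\ref{thm:merge}. Over a field of characteristic zero there are three cases.
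\begin{itemize}
\item If $n\in A$, the sequence is finite. All its members are solvable because $n\in B$. So $\cP_n^*$ is solvable.
\item If $n\in B\setminus A$, the sequence is infinite and all its members are solvable. So $\cP_n^*$ is approximately solvable but not solvable.
\item If $n\notin B$, the sequence is infinite and one of its members is not approximately solvable. So $\cP_n^*$ is not approximately solvable.
\end{itemize}
Put $M_n=M(\{pf:f\in\cP_n^*\})$. Multiplication by $p$ does not affect solutions in characteristic zero, so (a) and (b) follow from Theorem~\ref{thm:matroid}. In characteristic $p$ every tuple solves the multiplied system. By Theorem~\ref{thm:matroid}(c), $M_n$ is linear over the algebraic closure of $\F_p$, and hence over a finite subfield.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The problem is in $\Pi_2$ by Lemma~\ref{lem:field}. Theorem~\ref{thm:precise}, with $A=\emptyset$, reduces every $\Pi_2$ set to it using matroids of rank three.
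\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) It is decidable whether a matroid satisfies a given inequality or has a given minor. A list as in the statement would therefore put the problem for rank three in $\Pi_1$, contradicting Theorem~\ref{thm:main}.

(b) Suppose that for some computable $f$, every almost multilinear $M$ of rank three satisfies $c_M(k)\le f(k)$ for all large $k$. As in the proof of Lemma~\ref{lem:field}, an arrangement over $\F$ gives one over $\C$ with the same dimensions. So a matroid of rank three is almost multilinear if and only if the following holds: there is $k_0$ such that for all $k\ge k_0$, condition \eqref{eq:approx} can be met over $\C$ with $\varepsilon=1/k$ and some $c\le f(k)$.

For fixed $k$ and $c$ we may take the ambient space to be $\C^{4c}$. The existence of the subspaces is then a first-order statement about $\C$, which is decidable. The problem for rank three would thus lie in $\Sigma_2$, again contradicting Theorem~\ref{thm:main}.
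\end{proof}

\end{document}
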